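\documentclass[12pt, a4paper, leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\Zn}{{\mathbb{Z}^n}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the prescription of $2$-microlocal frontiers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the subsets of $\Rn$ on which the $2$-microlocal frontier of a distribution can be prescribed subject only to two elementary restrictions. They are the sets of exact approximation order with respect to some system of balls, and every Radon measure is carried by one of them. We also characterize the piecewise continuous families of frontiers attained at all points, the pairs of local and pointwise H\"older exponents of continuous functions, and the sets which can consist of oscillating singularities.
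\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The spaces $C^{s,s'}_x$ were introduced by Bony \cite{Bo86} in his work on the propagation of singularities. Jaffard \cite{Jaf91} described them by wavelet coefficients, and after the memoirs \cite{JafMey96,Mey98} they became a standard tool for studying a function near a point. The pairs $(s,s')$ for which a distribution belongs locally to $C^{s,s'}_x$ form a convex region, whose boundary is the \emph{$2$-microlocal frontier} at $x$. For a uniformly H\"older function this curve determines the local and pointwise H\"older exponents, as well as the chirp, oscillation and weak scaling exponents.

A basic question about any such quantity is how it can vary with $x$; see the survey \cite{Seu20}. For the pointwise H\"older exponent the answer was found by Andersson \cite{And97}, Daoudi, L\'evy V\'ehel and Meyer \cite{DLM98} and Jaffard \cite{Jaf95}: one obtains exactly the non-negative lower limits of continuous functions. For two exponents the known results involve exceptional sets. Guiheneuf, Jaffard and L\'evy V\'ehel \cite{GJL98} observed that the H\"older and chirp exponents are not independent. Jaffard \cite{Jaf00} prescribed both of them on a suitable set of full measure, and showed that in general the exceptional set must have full dimension. Seuret and L\'evy V\'ehel \cite{SeuLev02} prescribed the local and the pointwise H\"older exponents outside a set of Hausdorff dimension zero.

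Less is known about the frontier itself. It was prescribed at one point in \cite{GJL98} and by Meyer \cite{Mey98}, and these constructions were later generalized by Molter and Rosenblatt \cite{MolRos18}. L\'evy V\'ehel and Seuret \cite{LevSeu04} prescribed frontiers on a countable dense set. To our knowledge this is as far as the theory goes, and it has remained open on which uncountable sets the frontiers can be chosen at will. The difficulty is that the wavelet coefficients which produce an oscillation at $x$ lie far from $x$ when measured in their own scale. They therefore produce stronger singularities at other points.

Here we settle this question for arbitrary subsets of $\Rn$. Section~\ref{sec:prelim} records two elementary restrictions satisfied by every family of frontiers. In Section~\ref{sec:sets} we show that these are the only restrictions on a set $E$ if and only if all points of $E$ have approximation order exactly one with respect to some system of balls (Theorem~\ref{thm:sets}). On the line, for instance, $E$ may be the set of all numbers with irrationality exponent two. As a consequence we describe all families of frontiers up to null sets of any non-atomic Radon measure (Corollary~\ref{cor:ae}).

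The later sections deal with prescription without exceptional points. Section~\ref{sec:all} gives a necessary and sufficient condition for a class of data which contains all piecewise continuous families and all families without oscillation. In Section~\ref{sec:pair} we remove the exceptional set from the result of \cite{SeuLev02} and characterize the pairs of local and pointwise H\"older exponents. Section~\ref{sec:osc} identifies the sets which can consist of oscillating singularities. We do not obtain a criterion for prescribing completely arbitrary data at all points; see Remark~\ref{rem:limit}.

\section{Preliminaries}\label{sec:prelim}

We write $B(x,r)$ for open balls and $d(x,A)$ for the distance from $x$ to $A$, with $d(x,\varnothing)=\infty$. The symbols $\lesssim$ and $\approx$ indicate estimates up to positive constant factors, and $\cS'$ is the space of tempered distributions on $\Rn$. A lower limit over an empty family equals $+\infty$, and an upper limit equals $-\infty$. A \emph{portion} of a set is a non-empty relatively open subset of it.

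\subsection{$2$-microlocal frontiers}

Let $(\varphi_j)_{j\ge0}$ be a standard inhomogeneous Littlewood--Paley system. The space $C^{s,s'}_x$ consists of those $f\in\cS'$ for which
\[
\sup_{j\ge0}\,\sup_{y\in\Rn}\,2^{js}(1+2^j|x-y|)^{s'}\,|\varphi_j*f(y)|<\infty .
\]
We say that $f$ belongs \emph{locally} to this space if it agrees near $x$ with one of its elements.

\begin{definition}
The frontier of $f\in\cS'$ at $x$ is the function
\[
S_f(x,t):=\sup\{s:\ f \text{ belongs locally to } C^{s,-t}_x\},\qquad t\in\R .
\]
\end{definition}

Let $\Lambda$ be the set of pairs $\lambda=(y,r)$ with $r=2^{-j}$, $j\in\N$, and $y\in r\Zn$. Define $\theta_\lambda(x)\ge0$ by
\[
r+|x-y|=r^{1-\theta_\lambda(x)} .
\]
The notation $\lambda\to x$ means $r+|x-y|\to0$; in that case eventually $\theta_\lambda(x)\le 1$. We shall often use that
\begin{equation}\label{far}
\theta_\lambda\to1 \text{ uniformly on } K \text{ as } \lambda\to x,\quad\text{if $K$ is bounded and } d(x,K)>0 .
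\end{equation}

Let $\psi^1,\dots,\psi^{2^n-1}$ be the real Meyer wavelets, and put
\[
c_\lambda(f):=\max_i\, r^{-n}\big|\big\langle f,\psi^i\big(\tfrac{\cdot-y}{r}\big)\big\rangle\big|=:r^{h_\lambda},\qquad h_\lambda\in(-\infty,\infty].
\]
By \cite{Jaf91} (see \cite{JafMey96,Mey98} for the local form), $f$ belongs locally to $C^{s,s'}_x$ if and only if $c_\lambda(f)\lesssim r^s(1+|x-y|/r)^{-s'}$ for all $\lambda$ sufficiently close to $x$. Hence
\begin{equation}\label{formula}
S_f(x,t)=\liminf_{\lambda\to x}\big(h_\lambda+t\,\theta_\lambda(x)\big).
\end{equation}
This way of computing frontiers underlies the $2$-microlocal formalism of \cite{LevSeu04}.

An \emph{atom} is a pair $(\lambda,h)\in\Lambda\times\R$. Let $L$ be a set of atoms on which $h$ is bounded below. With $c_\lambda:=\sup\{r^h:(\lambda,h)\in L\}$, and $c_\lambda:=0$ if there is no such atom, the series $f_L:=\sum_\lambda c_\lambda\psi^1(\frac{\cdot-y}{r})$ converges in $\cS'$, and
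\begin{equation}\label{atoms}
S_{f_L}(x,t)=\liminf_{(\lambda,h)\in L,\ \lambda\to x}\big(h+t\,\theta_\lambda(x)\big).
\end{equation}

\subsection{Admissible fields}

A \emph{profile} is a function on $\R$ which is either identically $+\infty$, or finite and concave with all slopes in $[0,1]$. It is \emph{oscillatory} if its derivative lies in $(0,1)$ at some point. The remaining profiles are the functions $\min\{a+t,b\}$ with $a,b\in(-\infty,\infty]$.

A \emph{field} on $M\subset\Rn$ is a function $S$ on $M\times\R$ such that each $S(x,\cdot)$ is a profile. We denote by $\cO(S)$ the set of points where this profile is oscillatory, and we put
\[
\alpha(x):=S(x,0),\qquad \beta(x):=\sup_t S(x,t),\qquad \alpha^*(x):=\liminf_{z\to x,\ z\in M\setminus\{x\}}\alpha(z).
\]
For $S=S_f$ we write $\alpha_f,\beta_f,\alpha_f^*$. Then $\alpha_f$ is the local H\"older exponent and $\beta_f$ is the weak scaling exponent of \cite{Mey98}.

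\begin{definition}
A field $S$ on $M$ is admissible if
\begin{enumerate}
\item[(A1)] $\alpha$ is bounded below and $S(x,t)\le\alpha^*(x)+t$ for all $x\in M$, $t\in\R$;
\item[(A2)] $\{x\in M: S(x,t)>s\}$ is an $F_\sigma$ subset of $M$ for all $s,t\in\R$.
\end{enumerate}
\end{definition}

Admissibility passes to subsets of $M$. By (A1), $\alpha$ is lower semicontinuous. The set $X:=\{\alpha<\alpha^*\}$ is countable, because a point with $\alpha(x)<q<\alpha^*(x)$ is isolated in $\{\alpha<q\}$. Since slopes are at most one, (A1) also gives
\begin{equation}\label{negative}
S(x,t)=\alpha(x)+t\qquad\text{for } x\in M\setminus X,\ t\le0 .
\end{equation}

The next lemma collects elementary facts; compare \cite{GJL98,LevSeu04,SeuLev02}.

\begin{lemma}\label{lem:necessary}
Let $f\in\cS'$.
\begin{enumerate}
\item[(i)] $S_f$ is an admissible field on $\Rn$.
\item[(ii)] $\alpha_f=\beta_f$ outside a meagre set.
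\item[(iii)] If $t\mapsto h+\theta t$ is the tangent to $S_f(x,\cdot)$ at a point of differentiability, then $h_\lambda\to h$ and $\theta_\lambda(x)\to\theta$ along some sequence $\lambda\to x$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $f$ has finite order, $\alpha_f$ is bounded below. Then \eqref{formula} shows that $S_f(x,\cdot)$ is a profile. Suppose that $z_k\to x$, $z_k\neq x$, and $\alpha_f(z_k)\to\alpha_f^*(x)<\infty$. By \eqref{far} we can choose $\lambda_k$ so close to $z_k$ that $\lambda_k\to x$, $h_{\lambda_k}\to\alpha^*_f(x)$ and $\theta_{\lambda_k}(x)\to1$. This proves (A1). The sets
\begin{equation}\label{Fk}
F_k(s,t):=\{z:\ h_\lambda+t\,\theta_\lambda(z)\ge s \text{ whenever } r+|z-y|<1/k\}
\end{equation}
are closed, and $\{S_f(\cdot,t)>s\}\subset\bigcup_kF_k(s,t)\subset\{S_f(\cdot,t)\ge s\}$. This proves (A2).

Since $\theta_\lambda(y)=0$, we have $\alpha_f\ge s$ in the interior of $F_k(s,t)$. Thus $\{\alpha_f<\beta_f\}$ is covered by the boundaries of these sets with rational $s,t$, and (ii) follows.

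For (iii), take a sequence realizing \eqref{formula} at the point of tangency, and pass to a subsequence along which $\theta_\lambda(x)$ converges. The functions $h_\lambda+t\theta_\lambda(x)$ then converge to an affine majorant of $S_f(x,\cdot)$ which touches it at that point. This majorant must be the tangent.
\end{proof}

\subsection{Sets of exact order}

A \emph{system} is a subset $\cB$ of $\Rn\times(0,1)$, regarded as a family of balls. The approximation order of $x$ is
\[
\delta_\cB(x):=\limsup_{(y,R)\in\cB,\ R\to0}\frac{\log|x-y|}{\log R},
\]
where the quotient is $+\infty$ if $x=y$.

\begin{definition}
A set $E\subset\Rn$ is of exact order if there is a system $\cB$ with $\delta_\cB(x)=1$ for all $x\in E$.
\end{definition}

\begin{example}[rational approximation]
Let $\cB$ consist of the pairs $(p/q,q^{-1-1/n})$ with $p\in\Zn$ and $q\ge2$. By Dirichlet's theorem $\delta_\cB\ge1$ everywhere. The set $\{\delta_\cB=1\}$ consists of the points which are not very well approximable, and it has full Lebesgue measure.
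\end{example}

\begin{example}[Radon measures]\label{ex:radon}
Every Radon measure is carried by a set of exact order. To see this, replace it by an equivalent finite measure $\nu$. Averaging over translations, we find translates $\Gamma_j$ of $2^{-j}\Zn$ with $\nu\{x:d(x,\Gamma_j)<j^{-2}2^{-j}\}\lesssim j^{-2}$. The system $\{(y,2^{-j}):y\in\Gamma_j,\ j\in\N\}$ has $\delta_\cB\ge1$ everywhere, and $\delta_\cB\le1$ holds $\nu$-a.e.\ by the Borel--Cantelli lemma.
\end{example}

\begin{example}[porous sets]
Let $P$ be closed. Suppose that for every $x\in P$ and $\eps>0$ there are points $y\ne x$ arbitrarily close to $x$ with $d(y,P)\ge|x-y|^{1+\eps}$. Then the pairs $(y,d(y,P))$ with $0<d(y,P)<1$ show that $P$ is of exact order. This covers single points and closed smooth hypersurfaces.
\end{example}

Given $\cB$, $\eps>0$ and $k\in\N$, consider the closed set
\[
G_k(\eps):=\{z:\ |z-y|\ge R^{1+\eps}\text{ for all }(y,R)\in\cB\text{ with }R<1/k\}.
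\]
For each $\eps$ these sets cover $\{\delta_\cB\le1\}$. Moreover,
\begin{equation}\label{nowhere}
G_k(\eps)\cap\{\delta_\cB\ge1\}\ \text{ is nowhere dense},
\end{equation}
because every neighbourhood of a point with $\delta_\cB\ge1$ contains a centre $y$ with $R<1/k$, and $y\notin G_k(\eps)$.

\begin{lemma}\label{lem:union}
Let $E$ be a countable union of closed sets of exact order. Then there is a system with $\delta_\cB=1$ on $E$ and $\delta_\cB\ge1$ on $\Rn$. In particular, countable sets are of exact order.
\end{lemma}

\begin{proof}
Let $E=\bigcup_kP_k$, where $P_k$ is closed and $\delta_{\cB_k}=1$ on $P_k$. Put $Q_k:=P_1\cup\dots\cup P_k$ and $Q_0:=\varnothing$. Let $\cB$ be the union of the systems
\begin{align*}
\cB_k'&:=\{(y,R)\in\cB_k:\ d(y,P_k)\le R^{1/2},\ d(y,Q_{k-1})\ge R\},\\
\cB_k''&:=\big\{\big(y,\min\{\tfrac1{k+1},d(y,Q_k)\}\big):\ y\notin Q_k\big\}.
\end{align*}
The systems $\cB_k''$ give $\delta_\cB=\infty$ outside $E$. Let $z\in P_k\setminus Q_{k-1}$. The pairs from $\cB'_l$ with $l>k$ and from $\cB''_l$ with $l\ge k$ satisfy $|z-y|\ge R$. For the pairs from $\cB'_l\cup\cB''_l$ with $l<k$ we have $d(y,Q_{k-1})\to0$ as $R\to0$, so their centres stay away from $z$. Finally, $\cB_k'$ contains every pair of $\cB_k$ with $R$ small and $|z-y|\le R^{1/2}$. Hence $\delta_\cB(z)=\delta_{\cB_k}(z)=1$.
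\end{proof}

\section{Prescription on a given set}\label{sec:sets}

The following is the main result of the paper. No regularity of the set $E$ is assumed.

\begin{theorem}\label{thm:sets}
For $E\subset\Rn$ the following assertions are equivalent.
\begin{enumerate}
\item[(i)] For every admissible field $S$ on $E$ there exists $f\in\cS'$ with $S_f=S$ on $E\times\R$.
\item[(ii)] There exists $f\in\cS'$ whose frontier is one and the same oscillatory profile at all points of $E$.
\item[(iii)] $E$ is of exact order.
\end{enumerate}
\end{theorem}

In view of Lemma~\ref{lem:necessary}, this describes all families of frontiers on a set of exact order. On any other set not even a constant oscillatory family can be attained. Countable sets, the setting of \cite{LevSeu04}, are included by Lemma~\ref{lem:union}. The connection between chirps and approximation by balls was already used in \cite{Jaf00}, where two exponents are prescribed on a set of full measure. Here the whole frontier is prescribed, and the set is given in advance.

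\begin{corollary}\label{cor:ae}
Let $\mu$ be a non-atomic Radon measure and $S$ a field on $\Rn$. There exists $f\in\cS'$ with $S_f(x,\cdot)=S(x,\cdot)$ for $\mu$-a.e.\ $x$ if and only if the following two conditions hold:
\begin{enumerate}
\item[(i)] $S(\cdot,t)$ is $\mu$-measurable for every $t$;
\item[(ii)] there is a lower semicontinuous function $g$, bounded below, such that for $\mu$-a.e.\ $x$ we have $S(x,t)=g(x)+t$ for all $t\le0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The necessity follows from Lemma~\ref{lem:necessary} and \eqref{negative}. Conversely, by Lusin's theorem almost all of $\Rn$ is covered by compact sets $C_k$ on which the identity in (ii) holds and $S(\cdot,t)$ is continuous for all rational $t$, hence for all $t$. On $\bigcup_kC_k$ the field satisfies (A2), and it satisfies (A1) because $S\le g+t$ there. Now intersect this union with the set from Example~\ref{ex:radon} and apply Theorem~\ref{thm:sets}.
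\end{proof}

We prepare the proof of the theorem with two statements, both in a form general enough for later use.

\begin{lemma}\label{lem:extract}
Let $f\in\cS'$, $P\subset\Rn$, $\eta>0$, and let $I\subset(0,\infty)$ be a non-degenerate compact interval. Suppose that $S_f(\cdot,t)|_P$ is finite and continuous for every $t\in I$. Suppose also that for each $x\in P$ all slopes of $S_f(x,\cdot)$ on $I$ lie in $[\eta,1-\eta]$. Then $P$ is of exact order.
\end{lemma}

\begin{proof}
We may assume $P\neq\varnothing$. For each $\lambda$ with $h_\lambda<\infty$ choose $\pi_\lambda\in P$ with $|y-\pi_\lambda|\le r+d(y,P)$, and put
\[
\tau_\lambda:=\max_{t\in I}\frac{S_f(\pi_\lambda,t)-h_\lambda}{t}.
\]
Let $\cB$ consist of the pairs $(y,R)$, $R:=r^{1-\tau_\lambda}$, for which $\eta/2\le\tau_\lambda\le1-\eta/2$. Fix $x\in P$. As $\lambda\to x$ we have $\pi_\lambda\to x$. Since profiles are $1$-Lipschitz, $S_f(\pi_\lambda,\cdot)\to S_f(x,\cdot)$ uniformly on $I$.

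Take a tangent $h+\theta t$ to $S_f(x,\cdot)$ at a point of differentiability inside $I$, and the sequence given by Lemma~\ref{lem:necessary}(iii). Along it,
\[
\tau_\lambda\to\max_{t\in I}\frac{S_f(x,t)-h}{t}=\theta\in[\eta,1-\eta].
\]
So the corresponding pairs eventually belong to $\cB$, and $|x-y|\le r^{1-\theta_\lambda(x)}=R^{1+o(1)}$. Thus $\delta_\cB(x)\ge1$.

Suppose now that $|x-y|\le R^{1+\eps}$ along a sequence in $\cB$ with $R\to0$. Then $\lambda\to x$. Let $t_\lambda$ realize the maximum defining $\tau_\lambda$; we may assume that $t_\lambda\to t\in I$. Then
\[
h_\lambda+t_\lambda\tau_\lambda\to S_f(x,t),\qquad h_\lambda+t_\lambda\theta_\lambda(x)\ge S_f(x,t)-o(1).
\]
Hence $\theta_\lambda(x)\ge\tau_\lambda-o(1)$, that is, $r+|x-y|\ge R^{1+o(1)}$. This is impossible, since $r\le R^{1+\eta/2}$ and $|x-y|\le R^{1+\eps}$. Therefore $\delta_\cB(x)=1$.
\end{proof}

\begin{proposition}\label{pro:main}
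Let $\cB$ be a system, $S$ an admissible field on $M\subset\Rn$, and $N\subset M$ an $F_\sigma$ subset of $\Rn$. Assume that
\[
\delta_\cB\ge1\ \text{ on } M,\qquad \delta_\cB=1\ \text{ on } M\setminus N,\qquad N\cap\cO(S)=\varnothing,
\]
and that $\{x\in N:\alpha(x)<\beta(x)\}$ is meagre in $\Rn$. Then there exists $f\in\cS'$ with $S_f=S$ on $M\times\R$.
\end{proposition}

\begin{proof}
We encode the inequality $S_f\ge S$ in a sequence of uniform estimates, and then choose atoms in stages so that stage $m$ obeys the first $m$ of them.

\emph{Step 1}: We set up the estimates. A \emph{constraint} consists of numbers $s\in\R$, $t\ne0$, $\eps\ge0$ and a bounded, relatively closed set $K\subset M$ which is nowhere dense in $\Rn$. We require that
\begin{equation}\label{constraint}
\begin{gathered}
S(\cdot,t)\ge s+|t|\eps\quad\text{on } K,\\
W:=K\cup\{x\in M:\alpha(x)+t\ge s\}\ \text{ is a neighbourhood of $K$ in $M$.}
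\end{gathered}
\end{equation}
By (A1), the second condition is automatic if $S(\cdot,t)>s$ on $K$. Each constraint is assigned one of the following types:
\begin{enumerate}
\item[(a)] $t>0$, $\eps>0$ and $K\subset G_k(\eps)$ for some $k$;
\item[(b)] $t>0$, $\eps=0$ and $K\subset N$;
\item[(c)] $t<0$, $\eps=0$ and $K$ is a single point.
\end{enumerate}
We claim that there is a sequence of constraints $(K_i,s_i,t_i,\eps_i)$ such that, for all $z\in M$ and rational $s,t$,
\begin{equation}\label{enough}
\begin{gathered}
\alpha(z)+\min\{t,0\}<s<S(z,t)\\
\Longrightarrow\quad z\in K_i \text{ for some $i$ with }(s_i,t_i)=(s,t).
\end{gathered}
\end{equation}
The case $t=0$ is void. If $t<0$, then $z$ lies in the countable set $X$ by \eqref{negative}, and type (c) suffices. Let $t>0$. The set $N\cap\{\alpha\le s<S(\cdot,t)\}$ is a meagre $F_\sigma$ subset of $\Rn$. It is therefore a countable union of compact nowhere dense sets, which we take as constraints of type (b). The relevant points of $M\setminus N$ are covered by the sets $G_k(\eps)\cap\{S(\cdot,t)>s+t\eps\}$ with $k\in\N$ and rational $\eps>0$. By (A2) and \eqref{nowhere} these split into countably many constraints of type (a). This proves the claim.

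Inserting constraints with $K=\varnothing$, we may assume that $|t_i|\le i$. From now on we use only that each term of the sequence is a constraint and that \eqref{enough} holds.

Every atom $(\lambda,h)$ chosen below comes with a point $x\in M$, its \emph{anchor}. We say that the atom \emph{respects} the $i$-th constraint if $x\notin W_i$ or
\[
h+t_i\,\theta_\lambda(z)\ge s_i\qquad\text{for all } z\in K_i .
\]
If $x\in W_i\setminus K_i$ and $h>\alpha(x)$, then $h+t_i>s_i$. Hence, by \eqref{far},
\begin{equation}\label{automatic}
\begin{gathered}
\text{if $x\notin K_i$ and $h>\alpha(x)$, then the $i$-th constraint is respected}\\
\text{for all $\lambda$ sufficiently close to $x$.}
\end{gathered}
\end{equation}

\emph{Step 2}: We find atoms which respect the first $m$ constraints. For $m\ge2$ fix a finite set $\cN_m$ of affine functions with slopes in $[0,1)$ and with the following property. For every affine $\ell_0$ with slope in $[0,1]$ and $|\ell_0(0)|\le m$ there is $\ell\in\cN_m$, constant if $\ell_0$ is constant, such that
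\begin{equation}\label{net}
1/m\le\ell-\ell_0\le2/m\qquad\text{on }[-m,m].
\end{equation}

Fix $m$ and $\ell\in\cN_m$, and write $\ell(t)=h+\theta t$. Let $Z$ be the union of those $K_i$, $i\le m$, for which $\ell(t_i)\le s_i+|t_i|\eps_i$. If $\theta>0$, we also include in $Z$ all $K_i$, $i\le m$, of type (b). Put
\[
A=A_{m,\ell}:=\{x\in M\setminus Z:\ \alpha(x)\le h-1/m\}.
\]
We show that for each $x\in A$ there is a sequence $\lambda\to x$ such that the atoms $(\lambda,h)$, anchored at $x$, respect the first $m$ constraints and
\begin{equation}\label{sequence}
\limsup\theta_\lambda(x)\le\theta,\qquad\text{with }\ \theta_\lambda(x)\to\theta\ \text{ if }x\notin N .
\end{equation}
By \eqref{automatic} only the indices $i\le m$ with $x\in K_i$ need attention. For these, $\ell(t_i)>s_i+|t_i|\eps_i$. If the constraint is of type (c), this inequality and \eqref{sequence} show that it is eventually respected.

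If $\theta=0$, take $r\to0$ and $|x-y|\le\sqrt n\,r$. Then $\theta_\lambda(x)\to0$, and for $t_i>0$ we have $h+t_i\theta_\lambda(z)\ge h>s_i$ for all $z$.

If $\theta>0$, take $(y',R)\in\cB$ with $R\to0$ and $|x-y'|\le R^{1-o(1)}$. Choose $\lambda$ with $r\le R^{1/(1-\theta)}<2r$ and $|y-y'|\le\sqrt n\,r$. Then $r+|z-y|\approx r+|z-y'|$ for all $z$, with constants depending only on $n$. This gives the first part of \eqref{sequence}. If $x\notin N$, then also $|x-y'|\ge R^{1+o(1)}$, which gives the second part. The remaining constraints with $x\in K_i$ are of type (a). For them and for small $R$,
\[
r+|z-y|\gtrsim R^{1+\eps_i}\ge r^{(1-\theta)(1+\eps_i)},\qquad z\in K_i .
\]
Thus $\theta_\lambda(z)\ge\theta-\eps_i-o(1)$ uniformly on $K_i$. Consequently $h+t_i\theta_\lambda(z)\ge\ell(t_i)-t_i\eps_i-o(1)$, which eventually exceeds $s_i$.

\emph{Step 3}: We select a family $L_{m,\ell}$ of these atoms. Put $\theta':=\theta+(1-\theta)/m<1$ and $d_x:=\min\{1,d(x,Z)\}$, which is positive for $x\in A$. For each $x\in A$ choose one term $\lambda$ of the sequence from Step 2 with
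\[
\theta_\lambda(x)<\theta',\qquad r^{1-\theta'}<\min\{1/m,\,d_x/2\},\qquad r\le\min\{2^{-m^2},e^{-1/d_x}\}.
\]
The set $V_x:=\{z\in\Rn:\theta_\lambda(z)<\theta'\}$ is an open ball with $x\in V_x\subset B(y,r^{1-\theta'})$. Let $U:=\bigcup_{x\in A}V_x$. Write $U$ as a union of compact sets $C_k$ such that each point of $U$ has a neighbourhood meeting only finitely many of them. Cover each $C_k$ by finitely many balls $V_x$ which meet it, and let $L_{m,\ell}$ consist of the atoms belonging to the chosen balls. These balls cover $A$, so
\begin{equation}\label{serve}
\begin{gathered}
\text{for each $z\in A$ some atom of $L_{m,\ell}$ satisfies}\\
r+|z-y|<1/m\quad\text{and}\quad\theta_\lambda(z)<\theta+1/m .
\end{gathered}
\end{equation}

We claim that, whenever $z\in M$ and $\lambda\to z$ along a sequence in $L_{m,\ell}$,
\begin{equation}\label{harmless}
\lim\big(h+t\,\theta_\lambda(z)\big)=h+t\ge S(z,t)+1/m\qquad\text{for all }t .
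\end{equation}
Indeed, the balls $V_x$ shrink to $z$, so the anchors $x$ tend to $z$. By lower semicontinuity $\alpha(z)\le h-1/m$. These balls meet sets $C_k$ with $k\to\infty$, so $z\notin U$. In particular $z\notin A$, and therefore $z\in Z$. It follows that $x\ne z$, whence $\alpha^*(z)\le h-1/m$. It also follows that $d_x\to0$ and $|z-y|\ge d_x/2$, whence eventually
\[
0\le1-\theta_\lambda(z)=\frac{\log(r+|z-y|)}{\log r}\le d_x\log(2/d_x)\to0 .
\]
Now \eqref{harmless} is a consequence of (A1).

\emph{Step 4}: We add finitely many atoms at each stage. Choose a countable set $D$ with $X\subset D\subset M$ such that the graph of $\alpha|_D$ is dense in the graph of $\alpha$, viewed in $\Rn\times(-\infty,\infty]$. Enumerate $D$. At stage $m$ we do the following for each of its first $m$ points $x$. The new atoms are anchored at $x$ and are chosen with $r+|x-y|<1/m$ and $r\le2^{-m^2}$.

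If $x\notin N$, then for each $\ell\in\cN_m$ with $x\in A_{m,\ell}$ we add one atom from Step 2 with $|\theta_\lambda(x)-\theta|<1/m$.

If $x\in N$, write $S(x,t)=\min\{a+t,\beta(x)\}$; then $a\ge\alpha(x)$. If $a<\infty$, we add one atom with $h=a+1/m$ and $|\theta_\lambda(x)-1|<1/m$ which respects the first $m$ constraints. To find it, note that $h+t_i>s_i$ whenever $x\in W_i$. For $x\in K_i$ this follows from $a+t_i\ge S(x,t_i)\ge s_i$, and otherwise from $h>\alpha(x)$. As the sets $K_i$ are nowhere dense, there is $x'\ne x$ outside the closure of $K_1\cup\dots\cup K_m$ with $|x-x'|<1/m$. By \eqref{far}, any $\lambda$ close enough to $x'$ will do.

Let $L$ be the set of all atoms chosen in Steps 3 and 4. An atom of stage $m$ with anchor $x$ respects the first $m$ constraints and satisfies
\begin{equation}\label{stage}
r+|x-y|<1/m,\qquad r\le2^{-m^2},\qquad h\ge\alpha(x)+1/m .
\end{equation}
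In particular $h$ is bounded below on $L$, and we can define $f:=f_L$.

\emph{Step 5}: We prove that $S_f\ge S$ on $M\times\R$. Let $z\in M$ and let $\lambda\to z$ along a sequence in $L$. Every subsequence has a further subsequence whose stages tend to infinity or which lies in a single $L_{m,\ell}$. In both cases the anchors tend to $z$. By \eqref{stage} and lower semicontinuity we get $\alpha_f(z)\ge\alpha(z)$, and hence $S_f(z,t)\ge\alpha(z)+\min\{t,0\}$.

Suppose that $z\in K_i$. The anchors eventually lie in $W_i$, so the atoms of stages $m\ge i$ eventually satisfy $h+t_i\theta_\lambda(z)\ge s_i$. The earlier stages consist of finitely many families $L_{m,\ell}$, to which \eqref{harmless} applies, and finitely many further atoms. Therefore
\begin{equation}\label{lower}
h+t_i\,\theta_\lambda(z)\ge s_i\quad\text{for all $(\lambda,h)\in L$ with $\lambda$ close enough to $z\in K_i$.}
\end{equation}
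Together with \eqref{atoms} and \eqref{enough}, this gives $S_f(z,t)\ge S(z,t)$ for rational $t$, and so for all $t$.

\emph{Step 6}: We prove that $S_f\le S$ on $M\times\R$. Let $x\in M$ with $\alpha(x)<\infty$. Let $\ell_0$ be an affine majorant of $S(x,\cdot)$ with slope in $[0,1]$; if $x\in N$, we consider only constant $\ell_0$. For large $m$ take $\ell\in\cN_m$ as in \eqref{net}. Then $\ell(0)\ge\alpha(x)+1/m$. If $x\in K_i$ with $i\le m$, then $\ell(t_i)>S(x,t_i)\ge s_i+|t_i|\eps_i$. If in addition this constraint is of type (b), then $x\in N$ and $\ell$ is constant. So $x\in A_{m,\ell}$.

Letting $m\to\infty$ in \eqref{serve}, we obtain $S_f(x,t)\le\ell_0(t)$ for $t\ge0$. If $x\in D\setminus N$, the atoms of Step 4 give the same for all $t$. Taking the infimum over $\ell_0$, we arrive at
\begin{align*}
S_f(x,t)&\le S(x,t)&&\text{for } x\in M\setminus N,\text{ if $t\ge0$ or $x\in D$},\\
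S_f(x,t)&\le\beta(x)&&\text{for } x\in N,\ t\in\R .
\end{align*}
For $x\in D\cap N$, Step 4 also gives $S_f(x,t)\le a+t$. Thus $S_f=S$ on $D\times\R$.

Finally, let $x\in M\setminus D$. There are $x_k\in D$ with $x_k\to x$ and $\alpha_f(x_k)=\alpha(x_k)\to\alpha(x)$. So $\alpha_f^*(x)\le\alpha(x)$, and (A1) for $S_f$ gives $S_f(x,t)\le\alpha(x)+t$ for all $t$. By \eqref{negative} this settles the case $x\notin N$, $t<0$. It also settles the case $x\in N$, in which $S(x,t)=\min\{\alpha(x)+t,\beta(x)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Proposition~\ref{pro:main} with $M=E$ and $N=\varnothing$ shows that (iii) implies (i). To pass from (i) to (ii), use the admissible field $S(x,t)=1+\min\{t,t/2\}$. Assume (ii). If the common profile has a derivative in $(0,1)$ at some $t\le0$, then $E$ is countable by \eqref{negative}, and Lemma~\ref{lem:union} applies. Otherwise its slopes stay away from $0$ and $1$ on some compact interval in $(0,\infty)$, and Lemma~\ref{lem:extract} applies.
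\end{proof}

\begin{remark}
The exceptional set in Corollary~\ref{cor:ae} cannot in general be made small in category or in dimension. A set $E$ of exact order is meagre by \eqref{nowhere}. Its complement has Hausdorff dimension $n$, which corresponds to the optimality result in \cite{Jaf00}.

To check the last assertion we may assume that $E$ has full measure. Fix $\eps\in(0,1)$. For each $k$ choose finitely many $(y,R)\in\cB$ with $R<1/k$ such that the balls $B(y,R^{1-\eps})$ cover $B(0,k)$ up to measure $2^{-k}$. The mass transference principle \cite{BerVel06} states that if $\rho_i\to0$, $0<\sigma<n$, and $\limsup_iB(y_i,\rho_i^{\sigma/n})$ has full measure, then $\limsup_iB(y_i,\rho_i)$ has Hausdorff dimension at least $\sigma$. Apply it with $\rho=R^{1+\eps}$ and $\sigma=n(1-\eps)/(1+\eps)$. The resulting set is disjoint from $E$, and $\eps$ is arbitrary.
\end{remark}

\section{Prescription at all points}\label{sec:all}

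Call a field $S$ on $\Rn$ \emph{tame} if $\Rn$ is a countable union of closed sets $P_k$ such that, for each $k$, either $P_k\cap\cO(S)=\varnothing$ or all the functions $S(\cdot,t)|_{P_k}$ are continuous with values in $(-\infty,\infty]$. This class contains the piecewise continuous fields. It also contains every field without oscillatory points, however irregular.

\begin{theorem}\label{thm:all}
A tame field $S$ on $\Rn$ equals $S_f$ for some $f\in\cS'$ if and only if the following three conditions hold:
\begin{enumerate}
\item[(i)] $S$ is admissible;
\item[(ii)] $\alpha=\beta$ on a dense set;
\item[(iii)] $\cO(S)$ is of exact order.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1}: We prove the necessity. Conditions (i) and (ii) are contained in Lemma~\ref{lem:necessary}. Consider a set $P_k$ on which the field is continuous, a compact interval $I\subset(0,\infty)$ with distinct rational endpoints, and $l\in\N$. The points $x\in P_k$ for which $\alpha(x)\le l$ and all slopes of $S(x,\cdot)$ on $I$ lie in $[1/l,1-1/l]$ form a closed set. It is of exact order by Lemma~\ref{lem:extract}. By \eqref{negative}, these countably many sets cover $\cO(S)\setminus X$. Since $X$ is countable, (iii) follows from Lemma~\ref{lem:union}.

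\emph{Step 2}: We prove the sufficiency. A finite profile $\sigma$ is oscillatory if and only if there are $t_1<t_2<t_3$ with
\[
\sigma(t_2)-\sigma(t_1)<t_2-t_1\qquad\text{and}\qquad\sigma(t_2)<\sigma(t_3).
\]
Hence $\cO(S)\cap P_k$ is relatively open in $P_k$, and both $\cO(S)$ and $N:=\Rn\setminus\cO(S)$ are $F_\sigma$ sets. By (iii) and Lemma~\ref{lem:union} there is a system with $\delta_\cB=1$ on $\cO(S)$ and $\delta_\cB\ge1$ everywhere. The set $\{\alpha<\beta\}$ is the union of the $F_\sigma$ sets $\{\alpha\le s<S(\cdot,t)\}$ with rational $s,t$. By (ii) they have no interior points, so this union is meagre. Proposition~\ref{pro:main} with $M=\Rn$ now provides $f$.
\end{proof}

For example, let $P$ be closed and let $\sigma$ be an oscillatory profile with $\sigma(t)=\sigma(0)+t$ for $t\le0$. There is a distribution which is smooth outside $P$ and has frontier $\sigma$ at every point of $P$ if and only if $P$ is of exact order.

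\section{Local and pointwise H\"older exponents}\label{sec:pair}

Let $f$ be continuous. Its pointwise H\"older exponent $H_f(x)$ is the supremum of all $s\ge0$ for which $|f(z)-p(z)|\lesssim|z-x|^s$ near $x$, with some polynomial $p$ of degree at most $s$. Its local H\"older exponent is the supremum of all $s>0$ such that $f$ is of class $C^s$ near $x$, and is $0$ if there are none. For bounded $f$ the latter exponent equals $\alpha_f(x)$.

\begin{theorem}\label{thm:pair}
Let $\alpha,H:\Rn\to[0,\infty]$. There is a continuous function with local H\"older exponent $\alpha(x)$ and pointwise H\"older exponent $H(x)$ at every $x\in\Rn$ if and only if the following three conditions hold:
\begin{enumerate}
\item[(i)] $\alpha$ is lower semicontinuous;
\item[(ii)] $\{H>s\}$ is an $F_\sigma$ set for every $s$;
\item[(iii)] $\alpha\le H$, with equality on a dense set.
\end{enumerate}
\end{theorem}

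Condition (ii) is another way of saying that $H$ is a lower limit of continuous functions. The necessity of the conditions is essentially known \cite{And97,DLM98,SeuLev02}. The new point is their sufficiency with no exceptional set, and without assuming that $\alpha$ is positive. We need the following form of Jaffard's criterion \cite{Jaf91,Jaf95}, whose short proof we recall.

\begin{lemma}\label{lem:holder}
Let $f$ be bounded and continuous, $z\in\Rn$ and $s>0$.
\begin{enumerate}
\item[(i)] If $H_f(z)>s$, then $S_f(z,s)\ge s$. In particular $H_f\le\beta_f$.
\item[(ii)] Suppose that $c_\lambda(f)\lesssim2^{-\sqrt j}$ for all $\lambda=(y,2^{-j})$, and that $c_\lambda(f)\lesssim(r+|z-y|)^s$ for $\lambda$ close to $z$. Then $H_f(z)\ge s$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the vanishing moments of the wavelets give $c_\lambda(f)\lesssim(r+|z-y|)^s$, and \eqref{formula} applies.

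In (ii) we may assume that $s\notin\N$. The second estimate extends to all $\lambda$, because the coefficients are bounded. Up to a smooth function, $f=\sum_{j\ge1}f_j$, where $f_j$ collects the wavelets with $r=2^{-j}$. We have
\[
|f_j|\lesssim2^{-\sqrt j},\qquad|D^\gamma f_j(x)|\lesssim2^{j|\gamma|}(2^{-j}+|x-z|)^s .
\]
Let $p_j$ be the Taylor polynomial of $f_j$ at $z$ of degree $\lfloor s\rfloor$. The series $p:=\sum_jp_j$ converges. For $|x-z|\approx2^{-J}$ with $J$ large, each of the sums
\[
\sum_{j\le J}|f_j(x)-p_j(x)|,\qquad\sum_{j>J}|p_j(x)|,\qquad\sum_{j>J^3}|f_j(x)|
\]
is $O(2^{-Js})$, while $\sum_{J<j\le J^3}|f_j(x)|\lesssim J^32^{-Js}$. Hence $H_f(z)\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
\emph{Step 1}: We prove the necessity. The conditions are local, so we may assume that $f$ is bounded. Conditions (i) and (iii) follow from $\alpha_f\le H_f\le\beta_f$ and Lemma~\ref{lem:necessary}. For (ii), consider the points $x$ such that $|f(z)-p(z-x)|\le k|z-x|^{q}$ on $B(x,1/k)$ for some polynomial $p$ of degree at most $q$ with coefficients bounded by $k$. They form a closed set. For $s\ge0$, the union of these sets over $k\in\N$ and rational $q>s$ is $\{H_f>s\}$.

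\emph{Step 2}: We prove the sufficiency. The field $S(x,t):=\min\{\alpha(x)+t,H(x)\}$ is admissible, has no oscillatory points, and satisfies $\beta=H$. As in the proof of Theorem~\ref{thm:all}, the set $\{\alpha<\beta\}$ is meagre. We carry out the construction of Proposition~\ref{pro:main} with $M=N=\Rn$ and $\cB=\Rn\times(0,1)$, enlarging the list of constraints as follows. For each rational $s>0$, write $\{\alpha=0\}\cap\{H>s\}$ as a countable union of compact nowhere dense sets $K$, and add $(K,s,s,0)$ as a constraint of type (b). Condition \eqref{constraint} holds, since $S(\cdot,s)=s$ on $K$ and $W=\Rn$.

The resulting $f$ satisfies $S_f=S$. By \eqref{stage}, an atom of stage $m$ with $r=2^{-j}$ has $h\ge1/m\ge j^{-1/2}$. Thus $c_\lambda(f)\le2^{-\sqrt j}$, and $f$ is bounded and continuous. We have $\alpha_f=\alpha$ and $H_f\le\beta_f=H$.

Let $z\in\Rn$ and let $s$ be rational with $0<s<H(z)$. We claim that $h_\lambda+s\,\theta_\lambda(z)\ge s$ for $\lambda$ close to $z$. If $\alpha(z)>0$, this follows from $S_f(z,s)>s$. If $\alpha(z)=0$, it is \eqref{lower} for one of the added constraints. The claim says that $c_\lambda(f)\le(r+|z-y|)^s$. So $H_f(z)\ge s$ by Lemma~\ref{lem:holder}, and $H_f=H$.
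\end{proof}

\section{Oscillating singularities}\label{sec:osc}

A uniformly H\"older function is said to have an \emph{oscillating singularity} at $x$ if $H_f(x)<\beta_f(x)$; see \cite{Mey98}. Such points form a meagre set by Lemma~\ref{lem:necessary}(ii). We now find the precise class of sets which can consist of them.

A set $A$ is \emph{power porous at $x$} if, for some $Q<\infty$, there are points $y\neq x$ arbitrarily close to $x$ with $d(y,A)\ge|x-y|^Q$. We call $A$ \emph{$\sigma$-power porous} if it is a countable union of sets each of which is power porous at all of its points. Notions of this kind come from the theory of cluster sets; see Dolzhenko \cite{Dol67} and Zaj\'{\i}\v{c}ek \cite{Zaj76}.

\begin{theorem}\label{thm:osc}
For $A\subset\Rn$ the following assertions are equivalent.
\begin{enumerate}
\item[(i)] Some bounded uniformly H\"older function has an oscillating singularity at every point of $A$.
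\item[(ii)] $A\subset\cO(S_f)$ for some $f\in\cS'$.
\item[(iii)] $A$ is $\sigma$-power porous.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1}: We show that (i) implies (ii). Let $f$ be as in (i), and suppose that $S_f(x,t)=\min\{a+t,b\}$. Then $a\ge\alpha_f(x)>0$, so $S_f(x,s)>s$ for $0<s<b$. Lemma~\ref{lem:holder}(ii) gives $H_f(x)\ge b=\beta_f(x)$. Hence $x\notin A$.

\emph{Step 2}: We show that (ii) implies (iii). The countable set $X$ can be discarded. Let $x\in\cO(S_f)\setminus X$. By \eqref{negative}, $S_f(x,\cdot)$ has a tangent $h+\theta t$ with $0<\theta<1$ at a positive point of differentiability. Choose rational $t>0$ and $s$ with $h<s<S_f(x,t)$. Then $x$ belongs to one of the sets $F=F_k(s,t)$ from \eqref{Fk}.

Take the sequence $\lambda\to x$ given by Lemma~\ref{lem:necessary}(iii). If $|z-y|\le r$, then $\theta_\lambda(z)\le1/j$, and so $h_\lambda+t\theta_\lambda(z)<s$ for large $j$. Thus eventually $d(y,F)\ge r$, whereas $|x-y|\le r^{(1-\theta)/2}$. This shows that $F$ is power porous at $x$. There are only countably many sets $F$, and (iii) follows.

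\emph{Step 3}: We show that (iii) implies (i). Let $A=\bigcup_{k\ge1}A_k$, with each $A_k$ power porous at all its points. Let $L$ consist of all atoms $(\lambda,k)$ with $r^{1/2}\le d(y,A_k)\le r^{1/4}$. Since $c_\lambda\le r$, the function $f:=f_L$ is bounded and uniformly H\"older.

Suppose that $\lambda\to z$ along atoms of $L$ with a fixed $k$. Then $z\in\overline{A_k}$, so $|z-y|\ge r^{1/2}$ and $\theta_\lambda(z)\ge1/2$. Sequences with $k\to\infty$ do not contribute to \eqref{atoms}. Hence $S_f(z,t)\ge1+t/2$ for $t\ge0$, and $\beta_f\equiv\infty$.

Let $x\in A_k$, and take $y'\to x$, $y'\ne x$, with $d(y',A_k)\ge|x-y'|^Q$, where $Q\ge1$. Choose $\lambda$ with $r\le d(y',A_k)^3<2r$ and $|y-y'|\le\sqrt n\,r$. Eventually $(\lambda,k)\in L$, and $r+|x-y|\lesssim r^{1/(3Q)}$. Therefore
\[
S_f(x,t)\le k+\Big(1-\frac1{3Q}\Big)t,\qquad t\ge0 .
\]
The right-hand side is less than $t$ for large $t$, so $H_f(x)<\infty$ by Lemma~\ref{lem:holder}(i).
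\end{proof}

Sets of exact order are thus $\sigma$-power porous. Smallness of the Hausdorff dimension, on the other hand, does not guarantee exact order.

\begin{example}\label{ex:zero}
Let $P$ be the set of all sums $\sum_iv_i$, empty, finite or infinite, where
\[
v_i\in2^{-m_i^2}\Zn,\qquad|v_i|\le2^{-m_i},\qquad m_1\ge2,\quad m_{i+1}\ge m_i^4
\]
for some integers $m_i$. A diagonal argument shows that $P$ is compact. For infinitely many $m$, an infinite sum lies within $2^{1-m^4}$ of $2^{-m^2}\Zn\cap B(0,1)$. The finite sums form a countable set, so $P$ has Hausdorff dimension zero.

The finite sums are dense in $P$. If $x$ is one of them and $m$ is large, then $d(y,P)\le\sqrt n\,2^{-m^2}$ whenever $|x-y|\le2^{-m-1}$. So $P$ is not power porous at $x$.

Suppose that $\delta_\cB=1$ on $P$. By Baire's theorem some $G_k(1)$ contains a portion of $P$. For any $x$ in this portion there are $(y,R)\in\cB$ with $R\to0$, $|x-y|\le R^{2/3}$ and $d(y,P)\ge R^2$. Then $P$ is power porous at $x$, which is false for the finite sums. Hence $P$ is not of exact order, and no distribution has a constant oscillatory frontier on $P$.
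\end{example}

\begin{remark}\label{rem:limit}
Tameness cannot be dropped from Theorem~\ref{thm:all}. Enumerate the finite sums in Example~\ref{ex:zero} as $x_1,x_2,\dots$, and put $S(x_l,t):=1+\min\{t,\,lt/(l+1)\}$. Let $S(x,t):=1+t$ at the other points of $P$, and $S:=\infty$ outside $P$. This field satisfies conditions (i)--(iii) of that theorem, the set $\cO(S)$ being countable. If it were equal to $S_f$, then some $F_k(5/4,1)$ would contain a portion of $P$. The argument in Step 2 of the last proof would make $P$ power porous at some $x_l$, a contradiction. For fields which are not tame, Lemma~\ref{lem:necessary} and Theorem~\ref{thm:osc} give necessary conditions for prescription at all points, and Proposition~\ref{pro:main} gives a sufficient one. We leave open the problem of closing the gap between them.
\end{remark}

\end{document}
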